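\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Normal forms for almost CR structures]{A short proof of the normal form theorems for nonintegrable almost CR structures}
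\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zaitsev extended the formal Chern--Moser normal form to strongly nondegenerate almost CR structures of hypersurface type in two ways, intrinsically and by means of quasi CR embeddings. We give a short self-contained proof of existence and uniqueness that covers both constructions at once. Each normal form states that one explicit vector field has type $(1,0)$. The linearization of this condition reduces to the Chern--Moser operator plus a triangular perturbation. The former is treated by interpolation in one variable. The latter changes a single diagonal block, where strong nondegeneracy enters through the integral $\int_0^1(1-t)^2dt=1/3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The purpose of this paper is to give a short proof of the theorems of Zaitsev \cite{Z12} on normal forms of almost CR structures that need not be integrable. An {\em almost CR structure of hypersurface type} on a real manifold $M$ of dimension $2n+1$ is a complex subbundle $H^{1,0}\subset \C\otimes TM$ of rank $n$ that meets its conjugate only in the zero section. We write $H$ for the real hyperplane bundle with $\C H=H^{1,0}\oplus\overline{H^{1,0}}$. The structure is {\em integrable} if brackets of sections of $H^{1,0}$ are again such sections. Our statements concern Taylor series at a fixed point $p\in M$, so coordinates, maps, embeddings and integrability are all understood in the formal sense.

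For integrable structures with nondegenerate Levi form, the equivalence problem raised by Poincar\'e \cite{Po} was solved by E.~Cartan \cite{Ca} for $n=1$, and by Tanaka \cite{Ta} and Chern and Moser \cite{CM} for all $n$. Chern and Moser realize such a structure as a hypersurface
\begin{equation}\label{graph}
\im w=F(z,\bar z,\re w),\qquad (z,w)\in\C^n\times\C,
\end{equation}
with a specially normalized real series $F(z,\bar z,u)$. To describe it, fix signs $\eps_j=\pm1$ and put
\[
\la\xi,\eta\ra=\sum_j\eps_j\xi_j\bar\eta_j,\qquad Q=\la z,z\ra,\qquad
\tr=\sum_j\eps_j\p_{z_j}\p_{\bar z_j}.
\]
Let $\psi_{ab}$ denote the part of a series $\psi(z,\bar z,u)$ of bidegree $(a,b)$ in $(z,\bar z)$. The {\em normal space} $\cF$ consists of the complex series satisfying
\begin{equation}\label{cm}
\psi=\sum_{a,b\ge2}\psi_{ab},\qquad
\tr\psi_{22}=\tr^2\psi_{23}=\tr^2\psi_{32}=\tr^3\psi_{33}=0.
\end{equation}
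The series $F$ is {\em in Chern--Moser normal form} if it is real and $F-Q\in\cF$.

Without integrability, the Levi form $\cL$ is accompanied by a second tensor of the same order. For sections $X,Y$ of $H^{1,0}$ set, at the point $p$,
\[
\cL(\bar X,Y)=\tfrac1{2i}[\bar X,Y],\qquad \cN^w(X,Y)=[X,Y]\qquad \bmod \C H_p .
\]
Following \cite{Z12}, the structure is called {\em strongly nondegenerate} at $p$ if $\cL$ is nondegenerate and, for $\xi\in H^{1,0}_p$,
\begin{equation}\label{strong}
6i\cL(\bar\xi,\eta)+\cN^w(\xi,\eta)=0\ \text{ for all }\eta\in H^{1,0}_p
\quad\Longrightarrow\quad \xi=0 .
\end{equation}
This holds whenever $\cL$ is definite, as one sees by taking $\eta=\xi$. It also holds for all Levi-nondegenerate integrable structures. We always choose the $\eps_j$ to match the signature of $\cL$.

Call coordinates $(z,u)\in\C^n\times\R$ centered at $p$ {\em admissible} if the vectors $\p_{z_j}$ span $H^{1,0}_p$. In such coordinates $H^{1,0}$ has a unique basis of the form
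\begin{equation}\label{basis}
X_j=\p_{z_j}+\sum_k A_{kj}\,\p_{\bar z_k}+B_j\,\p_u,\qquad A(0)=0,\quad B(0)=0 .
\end{equation}
We call $\sum_j z_jX_j$ the {\em radial field} of the structure, and we write $e=\sum_j z_j\p_{z_j}$. The first normal form is intrinsic.

\begin{Thm}\label{intrinsic}
A smooth almost CR structure of hypersurface type that is strongly nondegenerate at $p$ has admissible formal coordinates at $p$ in which its radial field is $e+iF\p_u$, with $F$ in Chern--Moser normal form.
\end{Thm}

In the notation of \cite{Z12}, the conclusion reads $\widetilde L^{\bar z}=0$, $\re\widetilde L^w=0$ and $\im\widetilde L^w=F$.

The second normal form is extrinsic. An embedding of $(M,p)$ onto a hypersurface \eqref{graph}, where $F$ has no constant or linear terms, provides coordinates $z$ and $u=\re w$ on $M$. It is a {\em quasi CR embedding} if these coordinates are admissible and the given structure has the same radial field as the structure induced from $\C^{n+1}$.

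\begin{Thm}\label{extrinsic}
A structure as in Theorem~\ref{intrinsic} has a formal quasi CR embedding onto a hypersurface \eqref{graph} with $F$ in Chern--Moser normal form. A quasi CR embedding is a CR embedding precisely when the structure is integrable. For integrable structures this normal form is therefore that of Chern and Moser.
\end{Thm}

Both normal forms have the same free parameters. An {\em extended adapted frame} at $p$ consists of a basis $v_1,\dots,v_n$ of $H^{1,0}_p$, a real vector $v_{n+1}\notin H_p$ with $\cL(\bar v_j,v_k)=\eps_j\delta_{jk}v_{n+1}\bmod \C H_p$, and a class of curves $\gamma$ with $\gamma(0)=p$ and $\gamma'(0)=v_{n+1}$. Two such curves belong to the same class if $\gamma_1''(0)-\gamma_2''(0)\in H_p$; by the chain rule this does not depend on coordinates. The frame is {\em standard} in the coordinates $(z,u)$ if $v_j=\p_{z_j}$, $v_{n+1}=\p_u$ and the class contains $\gamma(t)=(0,t)$.

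\begin{Thm}\label{unique}
Given an extended adapted frame at $p$, each of Theorems~\ref{intrinsic} and~\ref{extrinsic} has exactly one solution in whose coordinates the frame is standard. Each Taylor coefficient of these coordinates, of $F$, and of the normalized structure is a universal real-analytic function of the frame and of finitely many Taylor coefficients of the given structure.
\end{Thm}

These three statements contain Theorems 1.1--1.4 and 9.1 of \cite{Z12}, from which the applications in \cite[\S2]{Z12} are derived. We obtain them from Theorem~\ref{precise} and Lemma~\ref{integrable} below. In \cite{Z12b} Zaitsev later removed condition \eqref{strong}, but with a different normalization that does not extend the one of Chern and Moser. See \cite{KKZ} for a survey of normal forms in CR geometry.

The proof in \cite{Z12} expands the transformation rule for $(A,B)$ coefficient by coefficient. It solves the resulting coupled systems by elimination, separately on the diagonal $a=b$, next to it and away from it, and then adapts the procedure to the extrinsic case. Our argument avoids these systems, for three reasons.

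First, we never compute the transformed structure. Either normal form says that one explicit vector field is a section of $H^{1,0}$, and the two cases differ in a single term of the linearized equation. A dimension count leaves only injectivity to be proved.

Second, put $w=u+iQ$. The space $\cF$ is spanned by trace-free polynomials of bidegree $(a,b)$ multiplied by series in $w,\bar w$ that are divisible by
\[
(w-\bar w)^{(2-a)_++(2-b)_+},\qquad x_+:=\max(x,0).
\]
This one formula encodes all of \eqref{cm}. It reduces the linear algebra of Chern and Moser to the classical fact that a nonzero polynomial with at most $\nu$ terms cannot vanish to order $\nu$ at $1$.

Third, the tensor $\cN^w$ contributes a term that is triangular with respect to $a-b$. It affects just one diagonal block, and that block is computed by taking one second derivative.

The normal forms, the use of the radial field and condition \eqref{strong} are due to Zaitsev \cite{Z12}. The induction on weights and Lemma~\ref{decomposition} go back to \cite[\S2]{CM}; only our proof of that lemma is different. The trace decomposition is classical \cite{Fi}. Terms are grouped according to $a-b$ in \cite{Z09,Z12}, and expansions in $w,\bar w$ are used to study the Chern--Moser operator in \cite{EHZ}. No result of these papers is assumed below. As in \cite{Z12}, convergence is not discussed.

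\section{Coordinate setting}

\subsection{Weights and charges}
Let $\cP=\C[[z,\bar z,u]]$, and let $\cI\subset\cP$ be the ideal generated by $z_1,\dots,z_n$. The variables $z,\bar z$ have {\em weight} $1$ and $u$ has weight $2$. The symbol $O(k)$ stands for terms of weight at least $k$. For a subspace $\mathcal A\subset\cP$, we denote by $\mathcal A_k$ the space of its elements that are homogeneous of weight $k$. A monomial of bidegree $(a,b)$ in $(z,\bar z)$ is said to have {\em charge} $a-b$.

\subsection{Preliminary normalization}\label{prelim}
Fix an extended adapted frame. A linear change of coordinates, followed by a change $u\mapsto u+ru^2$, makes it standard. Write the coefficients in \eqref{basis} as
\[
B_j=\sum_k(a_{jk}\bar z_k+b_{jk}z_k)+O(2).
\]
Replacing $u$ by $u+q(z,\bar z)$, where $q$ is a real quadratic form, keeps the frame standard and adds $q_{z_j}+O(2)$ to $B_j$. We can thus make $(a_{jk})$ antihermitian and $(b_{jk})$ antisymmetric. At the origin we then have $du([\bar X_k,X_j])=2a_{jk}$ and $du([X_k,X_j])=2b_{jk}$. As the frame is adapted, $a_{jk}=i\eps_j\delta_{jk}$. Hence $H^{1,0}$ is given by $d\bar z=A\,dz$, $du=B\,dz$, where
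\begin{equation}\label{AB}
A=O(1),\qquad B\,dz=i\la dz,z\ra+N(z,dz)+O(2)\,dz ,
\end{equation}
and $N=\frac12\cN^w$ is an antisymmetric complex bilinear form. Condition \eqref{strong} becomes, for $c\in\C^n$,
\begin{equation}\label{strong2}
3i\la z,c\ra+N(c,z)\equiv0\quad\Longrightarrow\quad c=0 .
\end{equation}

\section{Quasi CR embeddings and the basic identities}

\subsection{Quasi CR embeddings}
The $(1,0)$ vectors of the structure induced on \eqref{graph} are those annihilating $\bar z$ and $u-iF$. Its radial field is therefore
\begin{equation}\label{induced}
e+\frac{i\,eF}{1-iF_u}\,\p_u .
\end{equation}

\begin{Lem}\label{integrable}
A quasi CR embedding is a CR embedding if and only if the given structure is integrable.
\end{Lem}

\begin{proof}
Induced structures are integrable. Conversely, assume that the given structure is integrable. Then $[X_j,X_k]$ is a section of $H^{1,0}$ with no $\p_z$-component, so it vanishes. For $R=\sum z_jX_j$ this gives $[X_j,R]=X_j$. If $G$ is one of the functions $\bar z_k$ and $u-iF$, then $RG=0$, and hence $(1+R)X_jG=0$. The operator $1+R$ is injective, because it acts on the terms of lowest ordinary degree as $1+e$. Thus $X_jG=0$ for all $j$, and the two structures agree.
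\end{proof}

This is \cite[Lemma~4.1]{Z12} in the case we need, proved by the Euler field argument familiar from the Poincar\'e lemma.

\subsection{The basic identities}
From now on $(z,u)$ are the normal coordinates to be found, and $\Phi=(Z,U)$ expresses the coordinates of \S\ref{prelim} in terms of them. The given frame is standard in the coordinates $(z,u)$ exactly when
\begin{equation}\label{frame}
d\Phi(0)=\id,\qquad U_{uu}(0)=0 .
\end{equation}
For $F$ in Chern--Moser normal form, put $R=e+\rho\,\p_u$, where
\begin{equation}\label{rho}
\rho=iF\quad\text{(intrinsic case)},\qquad
\rho=\frac{i\,eF}{1-iF_u}\quad\text{(extrinsic case)}.
\end{equation}
The radial field is the only section of $H^{1,0}$ on which $dz$ takes the value $z$. In view of \eqref{induced}, either normal form thus amounts to $R$ being a section of $H^{1,0}$, that is, to the identities
\begin{equation}\label{basic}
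R\bar Z=A(\Phi)\,RZ,\qquad RU=B(\Phi)\,RZ .
\end{equation}

\section{The hyperquadric and the normal space}

\subsection{The radial field of the hyperquadric}
For the rest of the paper we set
\[
w=u+iQ,\qquad D=e+iQ\,\p_u,\qquad \cO=\C[[z,w]]\subset\cP .
\]
The field $D$ preserves weights and charges. Since $Dz=z$ and $D\bar z=D\bar w=0$, it is the Euler field in $z$ with respect to the variables $(z,\bar z,\bar w)$. Consequently
\begin{equation}\label{D}
\cP=\cI\oplus\bar\cO,\qquad \ker D=\bar\cO,\qquad D\colon\cI\to\cI\ \text{ is bijective}.
\end{equation}
In these variables the inverse on $\cI$ is $D^{-1}G=\int_0^1G(tz,\bar z,\bar w)\,dt/t$. As $w=\bar w+2iQ$, we find for every linear form $\ell$ that
\begin{equation}\label{integral}
D^{-1}\big(\ell(z)w^m\big)=\ell(z)\int_0^1\big(tw+(1-t)\bar w\big)^m\,dt .
\end{equation}

\subsection{Trace decompositions}
Let $\cH_{ab}$ be the space of polynomials in $(z,\bar z)$ of bidegree $(a,b)$ annihilated by $\tr$. For any $G$ of bidegree $(a,b)$ one has $\tr(QG)=(n+a+b)G+Q\tr G$, whence
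\begin{equation}\label{trace}
\tr(Q^jP)=j(n+a+b+j-1)\,Q^{j-1}P,\qquad P\in\cH_{ab}.
\end{equation}
It follows by induction that $\C[z,\bar z]=\bigoplus Q^j\cH_{ab}$. Indeed, if this is known in bidegree $(a-1,b-1)$, then $G\mapsto\tr(QG)$ is invertible there by \eqref{trace}. So each polynomial of bidegree $(a,b)$ is uniquely $P+QG$ with $P\in\cH_{ab}$.

Let $V_m$ be the space of forms of degree $m$ in $(u,Q)$, or equivalently in $(w,\bar w)$. We obtain a decomposition into {\em blocks}
\[
\cP_k=\bigoplus_{a+b+2m=k}\cH_{ab}\otimes V_m .
\]

\begin{Lem}\label{normal}
The space $\cF_k$ is the sum of its intersections with the blocks. Its intersection with $\cH_{ab}\otimes V_m$ is $\cH_{ab}\otimes V'$, where $V'\subset V_m$ consists of the multiples of $(w-\bar w)^\nu=(2iQ)^\nu$ and
\[
\nu=(2-a)_++(2-b)_+ .
\]
\end{Lem}

\begin{proof}
By \eqref{trace}, $\tr^r$ annihilates $\cH_{ab}Q^ju^l$ if $j<r$, and maps it isomorphically onto $\cH_{ab}Q^{j-r}u^l$ otherwise. So $\cF_k$ is a sum of spaces $\cH_{ab}Q^ju^l$. The first condition in \eqref{cm} requires $j\ge\max(2-a,2-b,0)$, which equals $\nu$ unless $a,b\le1$. The trace conditions exclude in addition exactly the triples
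\[
(a,b,j)=(1,1,1),\ (1,0,2),\ (0,1,2),\ (0,0,2),\ (0,0,3).
\]
This raises the bound to $\nu$ in the remaining cases.
\end{proof}

In particular, $\cF$ is contained in $\cI$, is graded by weight and charge, and is stable under conjugation, $e$ and $Q\p_u$. By \eqref{D}, the map $D\colon\cF_k\to\cF_k$ is bijective.

\subsection{Interpolation}
Let $\cE$ be the space of series $h+\la f,z\ra$ with $h\in\cO$ and $f\in\cO^n$. These are the series of degree at most $1$ in $\bar z$ with respect to the variables $(z,\bar z,w)$. In particular, such a series determines $h$ and $f$.

\begin{Lem}\label{decomposition}
For $k\ge3$ we have $\cP_k=(\cE_k+\bar\cE_k)\oplus\cF_k$. The space $\cE_k\cap\bar\cE_k$ is spanned by the $z_j\bar w$ and $\bar z_jw$ if $k=3$, is spanned by $w\bar w$ if $k=4$, and is zero if $k\ge5$.
\end{Lem}

\begin{proof}
In the variables $(z,\bar z,w)$, the space $\cH_{ab}w^\alpha Q^\beta$ has degree $b+\beta$ in $\bar z$. Since $\bar w=w-2iQ$, it follows that $\cE_k$ is the sum of the spaces $\cH_{ab}w^\alpha\bar w^\beta$ of weight $k$ with $b+\beta\le1$. Likewise, $\bar\cE_k$ is the sum of those with $a+\alpha\le1$. This gives the second assertion.

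For the first, fix a block $\cH_{ab}\otimes V_m$. Let $W\subset V_m$ be spanned by the monomials $w^\alpha\bar w^\beta$ with $\alpha<(2-a)_+$ or $\beta<(2-b)_+$. By Lemma~\ref{normal} we must show that $V_m=W\oplus V'$. If $m<\nu$, then $W=V_m$ and $V'=0$. If $m\ge\nu$, then $W$ is spanned by exactly $\nu$ monomials, and $\nu$ is the codimension of $V'$. Suppose that $\sum c_\alpha w^\alpha\bar w^{m-\alpha}$ lies in $W\cap V'$. Then $\sum c_\alpha t^\alpha$ vanishes to order $\nu$ at $t=1$, so $\sum c_\alpha\alpha^j=0$ for $0\le j<\nu$. This is a Vandermonde system in $\nu$ unknowns, and all $c_\alpha$ vanish.
\end{proof}

\begin{Cor}\label{kernel}
Let $E\in\cE_k$, $k\ge3$, contain none of the monomials $\bar z_ju$ and $u^2$. If $\im E\in\cF$, then $E=0$.
\end{Cor}

\begin{proof}
Since $\im E\in\cE_k+\bar\cE_k$, the lemma gives $E=\bar E$. So $E$ is $\la c,z\ra w+\la z,c\ra\bar w$, or $rw\bar w$, or zero. The assumption forces $c=0$ and $r=0$.
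\end{proof}

\section{Linearization of the basic identities}

\subsection{Weighted expansion}\label{expansion}
Decompose the unknowns by weight:
\[
Z=z+\sum_{k\ge3}f_{k-1},\qquad U=u+g_2+\sum_{k\ge3}g_k,\qquad F=Q+\sum_{k\ge3}\psi_k .
\]
Condition \eqref{frame} means that $\Phi$ has this form, that $g_2$ depends only on $(z,\bar z)$, that $f_2$ contains no monomial $u$, and that $g_4$ contains no monomial $u^2$.

In both cases of \eqref{rho} we have $\rho\in\cI$ and $\rho=iQ+O(3)$. Hence $R$ maps $\cP$ into $\cI$, and $R-D$ raises weights. Both sides of the first identity in \eqref{basic} are $O(2)$. By \eqref{AB} and $N(z,z)=0$, the second reads $iQ+eg_2=iQ+O(3)$. So \eqref{basic} holds in the lowest weights if and only if $eg_2=0$. As $g_2$ is real, this means $g_2=0$, which we assume from now on.

Fix $k\ge3$ and write $(f,g,\psi)=(f_{k-1},g_k,\psi_k)$. Dots will denote terms depending polynomially on the coefficients of $A$, $B$ and $(f_{l-1},g_l,\psi_l)$, $l<k$, and on their conjugates. In the extrinsic case $\rho=i\,eF+i\rho F_u$. Therefore
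\[
\rho_k=i\Lambda\psi+\dots,\qquad
\Lambda:=\begin{cases}\id&\text{in the intrinsic case},\\ D&\text{in the extrinsic case}.\end{cases}
\]
It follows that
\[
(RZ)_{k-1}=Df+\dots,\quad (R\bar Z)_{k-1}=D\bar f+\dots,\quad (RU)_k=Dg+i\Lambda\psi+\dots .
\]
Both factors of $A(\Phi)RZ$ are $O(1)$, so its part of weight $k-1$ consists of dots. Similarly, the term $O(2)$ in \eqref{AB} contributes only dots to the weight $k$ part of $B(\Phi)RZ$. Thus the first identity in \eqref{basic} in weight $k-1$, together with the second in weight $k$, takes the form
\begin{equation}\label{step}
T(f,g,\psi)=\dots,
\end{equation}
where
\[
T(f,g,\psi)=\big(D\bar f,\ \ Dg+i\Lambda\psi-i\la Df,z\ra-i\la z,f\ra-N(z,Df-f)\big).
\]
The real linear map $T$ takes values in $(\cI_{k-1})^n\times\cI_k$. The right-hand side of \eqref{step} lies in the same space, since both sides of \eqref{basic} have components in $\cI$ for any choice of the unknowns.

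\subsection{Invertibility}
Let $\cU_k$ be the real vector space of triples $(f,g,\psi)\in(\cP_{k-1})^n\times\cP_k\times\cF_k$ such that $g$ and $\psi$ are real, $f$ contains no monomial $u$, and $g$ contains no monomial $u^2$.

\begin{Pro}\label{linear}
Assume \eqref{strong2}. For $k\ge3$ and either choice of $\Lambda$, the map $T\colon\cU_k\to(\cI_{k-1})^n\times\cI_k$ is bijective.
\end{Pro}

\begin{proof}
{\em Dimension count.} Here $\dim$ denotes complex dimension. The excluded monomials impose $2n$, $1$ or $0$ real conditions according as $k=3$, $k=4$ or $k\ge5$. By Lemma~\ref{decomposition} this number is $\kappa=\dim(\cE_k\cap\bar\cE_k)$, and $\dim\cF_k=\dim\cP_k-2\dim\cE_k+\kappa$. Using $\dim\cE_k=n\dim\cO_{k-1}+\dim\cO_k$ and \eqref{D}, we get
\begin{align*}
\dim_\R\cU_k&=2n\dim\cP_{k-1}+\dim\cP_k+\dim\cF_k-\kappa\\
&=2n\dim\cI_{k-1}+2\dim\cI_k .
\end{align*}
It is therefore enough to show that $T(f,g,\psi)=0$ implies $(f,g,\psi)=0$.

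{\em Integration.} From $D\bar f=0$ we get $f\in\cO^n$, and then
\[
D\la f,z\ra=\la Df,z\ra,\qquad D\la z,f\ra=\la z,f\ra,\qquad DN(z,f)=N(z,Df+f).
\]
Put $\chi=iD^{-1}\Lambda\psi\in\cF_k$ and $S=2D^{-1}N(z,f)\in\cI_k$. The second component of $T(f,g,\psi)$ is $D$ applied to the left-hand side of the next formula. So by \eqref{D} there is $h\in\cO_k$ with
\begin{equation}\label{integrated}
g+\chi-2i\re\la f,z\ra-N(z,f)+S=\bar h .
\end{equation}
Taking imaginary parts, we obtain
\begin{equation}\label{key}
\im(E+S)\in\cF,\qquad\text{where }\ E:=h-N(z,f)-2i\la f,z\ra\in\cE_k .
\end{equation}
The polynomial $E$ contains no monomial $\bar z_ju$, because $f$ contains no monomial $u$. It contains no monomial $u^2$, because $E=h=g$ at $z=\bar z=0$ by \eqref{integrated}.

Let $f^{(j)}$, $j\ge0$, be the part of $f$ of charge $j$. It contributes terms of charge $j-1$ to $\la f,z\ra$ and terms of charge $j+1$ to $S$.

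{\em The exceptional block.} We claim that $f^{(0)}=0$. This is clear if $k$ is even or $k=3$. So let $k=2m+1$ with $m\ge2$, and write $f^{(0)}=cw^m$ with $c\in\C^n$. Consider the component of $E-\bar E+S-\bar S$ in the block $\cH_{10}\otimes V_m$. The contribution of $E$ has the form $\ell_1(z)w^m+\ell_2(z)w^{m-1}\bar w$. The part of $E$ of charge $-1$ is $-2i\la c,z\ra w^m$, which gives the contribution of $\bar E$. That of $S$ is given by \eqref{integral}, and $\bar S$ contributes nothing, since its charges are negative. The component is thus
\[
\ell_1(z)w^m+\ell_2(z)w^{m-1}\bar w-2i\la z,c\ra\bar w^m
+2N(z,c)\int_0^1\big(tw+(1-t)\bar w\big)^m dt .
\]
By \eqref{key} and Lemma~\ref{normal}, it is divisible by $(w-\bar w)^3$. Regard $w$ and $\bar w$ as independent variables, differentiate twice in $\bar w$, and set $w=\bar w=1$. After division by $m(m-1)$ we get
\begin{equation}\label{third}
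-2i\la z,c\ra+2N(z,c)\int_0^1(1-t)^2\,dt=0 ,
\end{equation}
that is, $3i\la z,c\ra+N(c,z)=0$. Hence $c=0$ by \eqref{strong2}.

{\em Triangularity.} Now $E$ has no terms of negative charge. Suppose that $E\ne0$, and let $E'\in\cE_k$ be its nonzero part of lowest charge $j\ge0$. For $l\le j$, the part of $E$ of charge $l-1$ vanishes, and therefore $f^{(l)}=0$. So all terms of $S$ have charge at least $j+2$. The terms of $\im(E+S)$ of charge $\pm j$ then add up to $\im E'$. By \eqref{key} we have $\im E'\in\cF$, and Corollary~\ref{kernel} gives $E'=0$, a contradiction. Thus $E=0$, and hence $f=0$ and $h=0$.

{\em Conclusion.} By \eqref{integrated} we now have $g=-\chi\in\cI$, and $Dg+i\Lambda\psi=0$. If $\Lambda=D$, then $g+i\psi=0$ by \eqref{D}, so $g=\psi=0$. If $\Lambda=\id$, taking real parts gives $(e+\bar e)g=0$. As $g\in\cI$, this forces $g=0$, and then $\psi=0$.
\end{proof}

\begin{Rem}
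Condition \eqref{strong2} is also necessary for $T$ to be onto in any weight $k=2m+1\ge5$. For the equation $T(f,g,\psi)=(0,\ell(z)\bar w^m)$, the same computation gives \eqref{third} with $\ell(z)$ on the right-hand side. This is solvable for every linear form $\ell$ only if the real linear map $c\mapsto3i\la z,c\ra+N(c,z)$ is bijective.
\end{Rem}

\section{Existence and uniqueness of the normal forms}

Both normal forms now follow from one statement.

\begin{Thm}\label{precise}
Let $A$ and $B$ be formal series satisfying \eqref{AB} and \eqref{strong2}. For either choice of $\rho$ in \eqref{rho}, there is exactly one pair $(\Phi,F)$ solving \eqref{basic} such that $\Phi$ satisfies \eqref{frame} and $F$ is in Chern--Moser normal form. Each Taylor coefficient of $\Phi$ and $F$ is a universal polynomial in finitely many coefficients of $A$, $B$ and their conjugates, divided by a universal polynomial in the coefficients of $N$ and their conjugates. The denominator does not vanish as long as \eqref{strong2} holds.
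\end{Thm}

\begin{proof}
By \S\ref{expansion}, the conditions on $(\Phi,F)$ are equivalent to $g_2=0$ together with the equations \eqref{step} for the triples $(f_{k-1},g_k,\psi_k)\in\cU_k$, $k\ge3$. By Proposition~\ref{linear}, these equations can be solved successively, each in exactly one way. The matrix of $T$ depends only on $N$, and does so polynomially. The last two assertions follow from Cramer's rule by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{intrinsic}, \ref{extrinsic} and \ref{unique}]
Extended adapted frames exist because $\cL$ is nondegenerate. Given one, choose coordinates as in \S\ref{prelim}. The normal forms in which this frame is standard correspond exactly to the solutions of \eqref{frame} and \eqref{basic}. Theorem~\ref{precise} therefore gives existence and uniqueness in both cases, and Lemma~\ref{integrable} gives the remaining assertions of Theorem~\ref{extrinsic}.

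Finally, the preliminary change of coordinates in \S\ref{prelim} is polynomial, with coefficients depending real-analytically on the frame and on the $1$-jet of the structure. The normalized structure is the pullback of \eqref{AB} under $\Phi$, and $d\Phi(0)=\id$. So the analytic dependence in Theorem~\ref{unique} follows from the rational dependence in Theorem~\ref{precise}.
\end{proof}

\end{document}
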